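\documentclass[twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sect}[1]{\par\bigskip{\bf #1}\par\nopagebreak}
\newcommand{\no}[1]{\par\medskip{\bf #1}~}
\newcommand{\pf}{\par\smallskip{\em Proof.}~}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\bf\Large ON THE INDEX OF THE INTERSECTION\\[3pt]
OF TWO PARABOLIC SUBALGEBRAS}
\end{center}
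\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnote{{\em Keywords:} Semisimple Lie algebras -- Parabolic
subalgebras -- Cascade -- Index.

{\em Math. classification:} 17B08 -- 17B20 -- 17B22.}

\bigskip

{\small {\sc R\'esum\'e.}~Nous encadrons l'indice de l'intersection de
deux sous-alg\`ebres paraboliques quelconques \`a l'aide d'une cascade
attach\'ee \`a chaque \'el\'ement du groupe de Weyl. Nous calculons
l'indice de toute intersection r\'esoluble, ainsi que celui du radical
et du radical nilpotent de toute intersection. Un exemple montre que la
majoration n'est pas toujours atteinte.}

\medskip

{\small {\sc Abstract.}~Let $\fp,\fp'$ be parabolic subalgebras of a
semisimple Lie algebra $\fg$. When $\fp+\fp'=\fg$, Tauvel and Yu bounded
the index of $\fp\cap\fp'$ in terms of two Kostant cascades, and Joseph
proved that equality holds. We drop the hypothesis $\fp+\fp'=\fg$. Using
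a cascade attached to each element of the Weyl group, we bound the index
of every intersection from above, and we also bound it from below. The
bounds agree when $\fp+\fp'=\fg$, which gives a short proof of Joseph's
theorem. We obtain an exact formula, in all types, for every solvable
intersection, and for the radical and the nilpotent radical of every
intersection. An example in $\mathfrak{sl}_9$ shows that the cascade
formula does not extend to all intersections as an equality.}

\sect{1.~Notation and background}

\no{1.1.}The ground field $\Bbbk$ is algebraically closed of
characteristic zero. For a finite-dimensional Lie algebra $\fa$ and
$f\in\fa^*$, put $\Phi_f(X,Y)=f([X,Y])$. The index $\chi(\fa)$ is the
least dimension of $\ker\Phi_f$. The forms $f$ attaining it are called
regular, and they fill a dense open set.

We shall use the following fact ([8], 1.12.2). If an alternating form is
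restricted to a hyperplane, the dimension of its kernel changes by $1$;
it decreases exactly when the kernel is not contained in the hyperplane.

\no{1.2.}Let $\fg$ be a semisimple Lie algebra, with Killing form
$\kappa$, adjoint group $G$, Cartan subalgebra $\fh$, root system $R$ and
Weyl group $W$. We refer to [1] for root systems. Fix a base $\Pi$, with
positive and negative roots $R_\pm$, height function $\hgt$, and half-sum
of positive roots $\rho$. Roots are partially ordered by declaring that
$\beta$ exceeds $\alpha$ if $\beta-\alpha$ is a nonempty sum of positive
roots. Choose $X_\alpha\neq0$ in each root space $\fg^\alpha$, and write
$\fg^P=\sum_{\alpha\in P}\fg^\alpha$ for $P\subset R$. Put
$\fn=\fg^{R_+}$, $\fn_-=\fg^{R_-}$, $\fb=\fh\oplus\fn$ and
$\fb_-=\fh\oplus\fn_-$.

For $w\in W$, set
$$
N(w)=R_+\cap wR_-\ ,\quad \fn_w=\fg^{N(w)}\ ,\quad \fn_w^-=\fg^{-N(w)}.
$$
The set $N(w)$ has $\ell(w)$ elements, whose sum is $\rho-w\rho$. The Lie
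algebras $\fn_w$ and $\fn_w^-$ are isomorphic.

\no{1.3.~Lemma.}{\em Let $\gamma$ be a maximal element of $N(w)$. Put
$w'=s_\gamma w$ and
$$
\Gamma=\{\gamma\}\cup\{\alpha\in N(w);\ \gamma-\alpha\in N(w)\}.
$$

{\em (i)} We have $N(w')=N(w)\setminus\Gamma$.

{\em (ii)} We have $\card\Gamma=2h-1$, where
$h=-\langle w\rho,\gamma^\vee\rangle$.

{\em (iii)} If $\alpha,\beta\in\Gamma$ and $\alpha+\beta\in R$, then
$\alpha+\beta=\gamma$.}

\pf Let $A=wR_-\cap w'R_+$. This closed set contains $\gamma$ and is
stable under $\alpha\mapsto\alpha^*=-s_\gamma\alpha$. Take
$\alpha\in A\setminus\{\gamma\}$ and put
$k=\langle\alpha,\gamma^\vee\rangle=\langle\alpha^*,\gamma^\vee\rangle$.
Applying $w^{-1}$ to $\alpha+\alpha^*=k\gamma$ gives $k\geqslant1$. Hence
$\alpha-\gamma$ and $\alpha^*-\gamma$ are roots, and both are negative
because $\gamma$ is maximal in $N(w)$. Their sum is $(k-2)\gamma$, so
$k=1$. It follows that $\alpha=\gamma-\alpha^*$ and
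$\alpha^*=\gamma-\alpha$ are positive. Thus $A\subset\Gamma$.

Conversely, suppose that $\alpha$ and $\gamma-\alpha$ lie in $N(w)$.
After exchanging them if necessary,
$k=\langle\alpha,\gamma^\vee\rangle\geqslant1$. The root
$w'^{-1}\alpha=-w^{-1}(\gamma-\alpha)-(k-1)w^{-1}\gamma$ is positive. So
$\alpha\in A$, and then $\gamma-\alpha=\alpha^*\in A$. Thus $A=\Gamma$.

One passes from $wR_-$ to $w'R_-$ by replacing $A\subset R_+$ with $-A$,
which gives (i). The sum of the elements of $\Gamma$ is
$w'\rho-w\rho=h\gamma$, and it is also $\frac12(\card\Gamma+1)\gamma$;
this is (ii). In (iii), the root $\alpha+\beta$ lies in $A$ and
$\langle\alpha+\beta,\gamma^\vee\rangle\geqslant2$, so it is $\gamma$.
\qed

\no{Remark.}Assertions (i) and (ii) say that $w\to w'$ is an edge of the
quantum Bruhat graph. Maximal inversions were used by Schremmer [16] to
compute weights of shortest paths in that graph.

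\no{1.4.}A {\em cascade} of $w$ is a sequence $(\gamma_1,\dots,\gamma_d)$
obtained as follows. Pick a maximal root of $N(w)$, delete it together
with all pairs of roots of $N(w)$ adding up to it, and repeat with the
remaining set until nothing is left.

By 1.3, the set remaining after $j$ steps is $N(x_j)$, where $x_0=w$ and
$x_j=s_{\gamma_j}x_{j-1}$. So $x_d=1$ and
$w=s_{\gamma_1}\cdots s_{\gamma_d}$. The deleted sets
$\Gamma_1,\dots,\Gamma_d$ partition $N(w)$; we call them the Heisenberg
sets of the cascade. We put
$$
d(w)=d\ ,\quad E_w=\Bbbk\gamma_1+\cdots+\Bbbk\gamma_d\subset\fh^*.
$$
Until 5.4, where they are shown not to depend on any choice, these symbols
refer to an arbitrarily chosen cascade.

Let $S\subset\Pi$, and let $w_S$ be the longest element of the subgroup
generated by the corresponding reflections. The cascade of $w_S$ is
Kostant's cascade of $S$ ([11]; [17], 1.5--1.8). Its roots are pairwise
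orthogonal.

\no{1.5.}A seaweed subalgebra is an intersection $\fp\cap\fp'$ of
parabolic subalgebras with $\fp+\fp'=\fg$. Its index was computed in type
$A$ by Dergachev and Kirillov [7]. Up to conjugacy, the seaweed
subalgebras are the $\fh\oplus\fn_u\oplus\fn_v^-$ with $u=w_S$ and
$v=w_T$. Tauvel and Yu ([17], 3.9) proved that the index of such an
algebra is at most
$$
d_{u,v}=\rk\fg+d(u)+d(v)-2\dim(E_u+E_v),
$$
and Joseph [10] proved their conjecture that equality holds.

We keep the notation $d_{u,v}$ for all $u,v\in W$, and prove the
following.

\smallskip

a) Every intersection $\fq$ of two parabolic subalgebras is conjugate to
some $\fh\oplus\fn_u\oplus\fn_v^-$ (2.3), and (3.3, 4.2)
$$
\dim\ker(u-v)\leqslant\chi(\fq)\leqslant d_{u,v}.
$$

b) If $\fq$ is solvable, one can take $v=1$, and then
$\chi(\fq)=d_{u,1}$. Moreover $\chi(\fn_w)=d(w)$ for every $w\in W$
(5.4, 5.5).

c) There is an intersection for which $\chi(\fq)<d_{u,v}$ however
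$(u,v)$ is chosen (6.4).

\smallskip

Earlier results related to b) are discussed in 5.6.

\sect{2.~Intersections of parabolic subalgebras}

\no{2.1.~Definition.}{\em A pair $(u,v)\in W\times W$ is admissible if
the set $P=N(u)\cup(-N(v))$ is closed in $R$. In that case we put
$$
\fq_{u,v}=\fh\oplus\fg^P=\fh\oplus\fn_u\oplus\fn_v^-.
$$}

The pairs $(w_S,w_T)$ are admissible. So are the pairs $(w,1)$, and
$\fq_{w,1}=\fb\cap w\fb_-$.

\no{2.2.~Lemma.}{\em Let $(u,v)$ be admissible. Put $R_0=P\cap(-P)$ and
$\fl=\fh\oplus\fg^{R_0}$.

{\em (i)} We have $R_0\cap uR_+=R_0\cap vR_+$.

{\em (ii)} The spaces $\fp=\fl+v\fb$ and $\fp'=\fl+u\fb_-$ are parabolic
subalgebras with Levi factor $\fl$, and $\fq_{u,v}=\fp\cap\fp'$.

{\em (iii)} The nilpotent radical of $\fq_{u,v}$ is
$\fg^{vR_+\cap uR_-}=v\,\fn_{v^{-1}u}$.}

\pf The set $R_0$ is closed and consists of the elements of
$N(u)\cap N(v)$ and their opposites. So both sides of (i) equal
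$R_0\cap R_-$. Treating positive and negative roots separately, one sees
that $P$ is the disjoint union of $R_0$ and $vR_+\cap uR_-$.

Let $\alpha\in R_0\cap vR_+$, and suppose that $\alpha=\beta+\beta'$ with
$\beta,\beta'\in vR_+$. Since $\alpha\in uR_+$, we may assume that
$\beta\in uR_+$. If $\beta$ were positive, then $\beta'$ would be negative
and would belong to $P$. We would get
$-\beta=\beta'-\alpha\in P\cap R_-\subset vR_+$, which is absurd. So
$\beta$ is negative. Hence $\beta\in R_0$, and then $\beta'\in R_0$.

By induction on the height relative to $v\Pi$, the set $R_0$ is the
subsystem spanned by $R_0\cap v\Pi$. The same holds for $u\Pi$, as one
sees on replacing $P$ with $-P$. Assertions (ii) and (iii) follow. \qed

\no{2.3.~Proposition.}{\em For a subalgebra $\fq$ of $\fg$, the following
are equivalent.

{\em (i)} $\fq$ is the intersection of two parabolic subalgebras.

{\em (ii)} $\fq$ is $G$-conjugate to $\fq_{u,v}$ for some admissible pair
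$(u,v)$.

If they hold and $\fq$ is solvable, then $\fq$ is conjugate to
$\fb\cap w\fb_-$, where $w=v^{-1}u$.}

\pf Lemma 2.2 gives (ii) $\Rightarrow$ (i), and also the last assertion,
since $R_0=\emptyset$ when $\fq$ is solvable.

Assume (i). Two parabolic subalgebras contain a common Cartan subalgebra,
which we may take to be $\fh$. The set of roots of $\fq$ is then
$$
P=\{\alpha\in R;\ \lambda(\alpha)\geqslant0,\ \mu(\alpha)\geqslant0\}
$$
for two linear forms $\lambda,\mu$ on $\mathbb{Q}R$. Conjugating by $W$,
we may assume that $\mu-\lambda$ is nonnegative on $R_+$. For a small
rational $\varepsilon>0$ we obtain
$$
P\cap R_+=R_+\cap\{\lambda+\varepsilon\hgt>0\}\ ,\quad
P\cap R_-=R_-\cap\{\mu-\varepsilon\hgt>0\}.
$$
The two sets in braces are positive systems. Writing them as $uR_-$ and
$vR_+$ gives (ii). \qed

\no{Remark.}The pair $(u,v)$ is far from unique, and $d_{u,v}$ may depend
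on it.

\sect{3.~An upper bound for the index}

\no{3.1.}Let $(u,v)$ be admissible, and put $\fq=\fq_{u,v}$. Choose
cascades $(\gamma_i)$ of $u$ and $(\gamma'_j)$ of $v$, with Heisenberg
sets $\Gamma_i$ and $\Gamma'_j$. The sets $\Gamma_i$ and $-\Gamma'_j$
partition $P$; call them blocks. Let $C\subset P$ be the set of all
$\gamma_i$ and $-\gamma'_j$, and put
$$
\fv=\fg^{P\setminus C}\ ,\quad
\Sigma=\{f\in\fq^*;\ f(\fh\oplus\fv)=0\}.
$$
As in [17], we evaluate the rank of $\Phi_f$ for $f\in\Sigma$.

\no{3.2.~Lemma.}{\em There is a dense open subset $U$ of $\Sigma$ such
that the following hold for $f\in U$.

{\em (i)} The restriction of $\Phi_f$ to $\fv$ is nondegenerate, and
$f(X_\gamma)\neq0$ for all $\gamma\in C$.

{\em (ii)} The $\Phi_f$-orthogonal of $\fv$ in $\fq$ is
$\fh\oplus\bigoplus_{\gamma\in C}\Bbbk Y_\gamma$, with
$Y_\gamma\in X_\gamma+\fv$. For $H,H'\in\fh$,
$$
\Phi_f(H,H')=0\ ,\quad \Phi_f(H,Y_\gamma)=\gamma(H)f(X_\gamma).
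$$}

\pf (i) Let $x_0,\dots,x_{d(u)}$ be the elements attached to the cascade
of $u$ in 1.4. For $\alpha\in N(u)$, put
$$
\omega_u(\alpha)=\sum_j|\hgt(x_j^{-1}\alpha)|.
$$
Two roots $\alpha,\beta\in N(u)$ lie in the same $\Gamma_i$ if and only if
$x_j^{-1}\alpha$ and $x_j^{-1}\beta$ have the same sign for all $j$. So,
when $\alpha+\beta$ is a root, we have
$\omega_u(\alpha+\beta)\leqslant\omega_u(\alpha)+\omega_u(\beta)$, with
equality exactly in that case. Define $\omega_v$ on $N(v)$ in the same
way. Fix an integer $n$ exceeding all values of $\omega_u$ and
$\omega_v$, and define $\omega$ on $P$ by
$$
\omega(\alpha)=\omega_u(\alpha)+n\hgt\alpha\ \ (\alpha\in N(u))\ ,\quad
\omega(-\alpha)=\omega_v(\alpha)+n\hgt\alpha\ \ (\alpha\in N(v)).
$$
If $\alpha$ and $\beta$ have opposite signs, then
$|\hgt\alpha|+|\hgt\beta|-|\hgt(\alpha+\beta)|\geqslant2$. Consequently,
whenever $\alpha,\beta,\alpha+\beta\in P$,
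$$
\omega(\alpha)+\omega(\beta)-\omega(\alpha+\beta)\geqslant0,
$$
with equality if and only if $\alpha$ and $\beta$ lie in the same block.

For $\tau\in\Bbbk\setminus\{0\}$, define $f_\tau\in\Sigma$ by
$f_\tau(X_\gamma)=\tau^{-\omega(\gamma)}$ for $\gamma\in C$. In the basis
$(\tau^{\omega(\alpha)}X_\alpha)$ of $\fv$, the matrix of $\Phi_{f_\tau}$
is polynomial in $\tau$. By 1.3\,(iii), its value at $\tau=0$ is a direct
sum of invertible $2\times2$ matrices, one for each pair
$\{\alpha,\gamma-\alpha\}$ inside a block. So it is invertible for all but
finitely many $\tau$, and (i) follows.

(ii) This follows from (i), because $f$ vanishes on $[\fh,\fh]$ and on
$[\fh,\fv]$. \qed

\no{3.3.~Theorem.}{\em For every admissible pair $(u,v)$,
$$
\chi(\fq_{u,v})\leqslant\rk\fg+d(u)+d(v)-2\dim(E_u+E_v).
$$}

\pf Take $f\in U$. By 3.2\,(ii), the restriction of $\Phi_f$ to the
orthogonal of $\fv$ has a matrix of the form
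$$
\begin{pmatrix}0&A\\-{}^tA&B\end{pmatrix},
$$
where $A$ has rank $\dim(E_u+E_v)$. Such a matrix has rank at least
$2\dim(E_u+E_v)$, and its size is $\rk\fg+d(u)+d(v)$. \qed

\sect{4.~A lower bound for the index}

\no{4.1.}Let $(u,v)$ be admissible, and put $w=v^{-1}u$. We conjugate the
objects of 2.2 by $v^{-1}$ and keep their names. Thus $\fq=\fp\cap\fp'$,
the roots of $\fp$ and $\fp'$ are $R_0\cup R_+$ and $R_0\cup wR_-$, and
$w^{-1}$ preserves the sign of every root of $R_0$.

Let $\pi$ and $\pi'$ be the projections of $\fp$ and $\fp'$ onto $\fl$
along their nilpotent radicals, and put
$$
\fm=\{(x,y)\in\fp\times\fp';\ \pi(x)=\pi'(y)\}.
$$
This subalgebra has dimension $\dim\fg$, and it is isotropic for the form
$\kappa(x,x')-\kappa(y,y')$ on $\fg\times\fg$. So it is its own
orthogonal. It is the Lie algebra of the fibre product $M\subset G\times G$
of the two parabolic subgroups over their common Levi factor.

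Let $M$ act on $G$ by $(a,b).g=agb^{-1}$. Under right translation, the
tangent space at $g$ to the orbit of $g$ is the image of
$$
A_g:\fm\to\fg\ ,\quad(x,y)\mapsto x-\Ad(g)y.
$$
Since $\fm$ is its own orthogonal, the $\kappa$-orthogonal of this image is
\begin{equation}
(\im A_g)^\perp=\{z\in\fg;\ (z,\Ad(g)^{-1}z)\in\fm\}.
\end{equation}

The orbits of such groups $M$ were studied by Evens and Lu [9] and by Lu
and Yakimov [13]. We need only the dimension of a generic orbit, which we
estimate directly. Step a) below is a case of Vinberg's semicontinuity
lemma (see [14]).

\no{4.2.~Theorem.}{\em For every admissible pair $(u,v)$,
$$
\chi(\fq_{u,v})\geqslant\dim\ker(u-v).
$$}

\pf Let $r$ be the largest rank of the maps $A_g$, and let $\fh^w$ be the
fixed space of $w$ in $\fh$. Its dimension is $\dim\ker(u-v)$. We show that
$$
\dim\fg-\chi(\fq)\leqslant r\leqslant\dim\fg-\dim\fh^w.
$$

a) The projections $\pi$ and $\pi'$ agree on $\fq$. So
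$\ker A_1=\{(y,y);\ y\in\fq\}$ and, by (1), $(\im A_1)^\perp=\fq$. Choose
$X\in\fg$ such that $f=\kappa(X,\cdot)|_{\fq}$ is regular, and let
$g=\exp(\tau X)\in G(\Bbbk[[\tau]])$. For $y,z\in\fq$,
$$
\kappa(A_g(y,y),z)=-\tau\,\Phi_f(y,z)+O(\tau^2).
$$
In bases adapted to $\ker A_1\subset\fm$ and to $\fq\subset\fg$, the
pairing $\kappa(A_g(\cdot),\cdot)$ therefore has matrix
$$
\begin{pmatrix}B+O(\tau)&O(\tau)\\O(\tau)&-\tau\Phi_f+O(\tau^2)\end{pmatrix},
$$
where $B$ is invertible of size $\dim\fg-\dim\fq$. The Schur complement of
the upper left block is $-\tau\Phi_f+O(\tau^2)$. Hence the rank over
$\Bbbk((\tau))$ is at least
$(\dim\fg-\dim\fq)+(\dim\fq-\chi(\fq))$. This rank is at most $r$, which
gives the first inequality.

b) Let $\mathbb{T}$ be the maximal torus with Lie algebra $\fh$, and let
$\dot w$ represent $w$. For $g\in\mathbb{T}\dot w^{-1}$, the kernel of
$A_g$ contains $(H,H)$ for all $H\in\fh^w$. The rank of $A_g$ is constant
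on orbits, so it is enough to show that $M.(\mathbb{T}\dot w^{-1})$ is
dense in $G$. For this it suffices to find $g=t\dot w^{-1}$ such that
$\im A_g+\fh=\fg$.

Put $\sigma=\Ad(g)^{-1}$; it maps $\fg^\alpha$ onto $\fg^{w\alpha}$. Let
$z=\sum_{\alpha\in R}z_\alpha$, with $z_\alpha\in\fg^\alpha$, be orthogonal
to $\im A_g+\fh$, and let $Z=\{\alpha;\ z_\alpha\neq0\}$. By (1),
$$
Z\subset R_0\cup R_+\ ,\quad wZ\subset R_0\cup wR_-\ ,\quad
z_\alpha=\sigma z_{w^{-1}\alpha}\ \text{ for }\alpha\in R_0.
$$
If $\alpha\in Z$ is positive, then $w\alpha\in R_0$. So $w\alpha$ is
positive and $z_{w\alpha}=\sigma z_\alpha\neq0$. If $\alpha\in Z$ is
negative, then $\alpha\in R_0$. So $w^{-1}\alpha$ is negative and
$\sigma z_{w^{-1}\alpha}=z_\alpha\neq0$.

Let $n$ be the order of $w$. Iterating, we find for each $\alpha\in Z$
that the roots $w^i\alpha$ all have the same sign, and that
$\sigma^nz_\alpha=z_\alpha$. Now $\sigma^n$ acts on $\fg^\alpha$ by a
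constant independent of $t$, multiplied by the value at $t^{-1}$ of the
character $\alpha+w\alpha+\cdots+w^{n-1}\alpha$. When the $w^i\alpha$ have
the same sign, this character is nontrivial. For generic $t$, none of
these finitely many scalars equals $1$. Then $Z$ is empty and $z=0$, as
required. \qed

\sect{5.~The solvable case}

\no{5.1.}Let $V$ be the simple $\fg$-module of highest weight $\rho$. For
$x\in W$, choose a nonzero vector $e_x$ of weight $x\rho$. Let
$\xi\in V^*$ take the value $1$ on $e_1$ and vanish on the other weight
spaces. Denote by $D(x)$ the least integer $k$ for which
$$
F_x(Y_1,\dots,Y_k)=\xi(Y_1\cdots Y_ke_x)\qquad(Y_i\in\fg)
$$
is not identically zero, and let $F_x$ denote this form for $k=D(x)$.

By the minimality of $k$, the form $F_x$ is symmetric. It vanishes when
one argument lies in $\fb_-$ (put that argument first) or in $x\fb$ (put
it last). Since $\fb_-+x\fb$ is the $\kappa$-orthogonal of $\fn_x^-$, we
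may regard $F_x$ as an element of the symmetric algebra $S(\fn_x^-)$.

If $Y\in\fn_x^-=\fn_-\cap x\fn$, then $\xi\circ Y=0$ and $Ye_x=0$. Hence
$\xi([Y,Y_1\cdots Y_k]e_x)=0$, so that $F_x$ is invariant under
$\fn_x^-$. In particular, the differential of $F_x$ at any
$f\in(\fn_x^-)^*$ belongs to $\ker\Phi_f$.

These invariants are due to Kostant for the longest element, and to Li, Li
and Lu [12] in general. The next lemma is one half of an equality proved
in [12] by Poisson geometry; we include an elementary proof.

\no{5.2.~Lemma.}{\em For all $w\in W$, we have
$\chi(\fn_w)\geqslant2D(w)-\ell(w)$.}

\pf We argue by induction on $\ell(w)$, the case $w=1$ being trivial.
Write $w=xs_\alpha$ with $\alpha\in\Pi$ and $\ell(w)=\ell(x)+1$. Put
$\beta=x\alpha$, so that $N(w)=N(x)\cup\{\beta\}$. Since
$\langle x\rho,\beta^\vee\rangle=1$, the vector $X_\beta e_w$ is a nonzero
multiple of $e_x$. So $D(w)\leqslant D(x)+1$.

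If $D(w)\leqslant D(x)$, we conclude from
$\chi(\fn_w)\geqslant\chi(\fn_x)-1$, which holds by 1.1.

If $D(w)=D(x)+1$, then $F_w(\cdot,\dots,\cdot,X_\beta)$ is a nonzero
multiple of $F_x$. As $X_\beta$ is orthogonal to $\fn_x^-$, this shows that
$F_w\notin S(\fn_x^-)$. For generic $f\in(\fn_w^-)^*$, the differential of
$F_w$ at $f$ is therefore an element of $\ker\Phi_f$ outside the
hyperplane $\fn_x^-$. By 1.1, $\chi(\fn_w)=\chi(\fn_x)+1$, and the
inequality follows again. \qed

\no{5.3.~Lemma.}{\em Let $\gamma$ be a maximal element of $N(w)$, and put
$h=-\langle w\rho,\gamma^\vee\rangle$. Then
$D(w)\geqslant D(s_\gamma w)+h$.}

\pf Put $k=D(w)$. Let $a$ be the largest integer such that $F_w$ is
nonzero on some $k$-tuple with $a$ entries equal to $X_\gamma$. By 5.1 and
multilinearity, we can find $Y_1,\dots,Y_{k-a}$ among the $X_\alpha$,
$\alpha\in N(w)\setminus\{\gamma\}$, such that
\begin{equation}
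\xi(Y_1\cdots Y_{k-a}X_\gamma^ae_w)\neq0.
\end{equation}
For the copy of $\mathfrak{sl}_2$ attached to $\gamma$, the vector $e_w$ is
a lowest weight vector of weight $-h$. So $a\leqslant h$, and
$X_\gamma^he_w$ is a nonzero multiple of $e_{s_\gamma w}$. In view of (2),
it is enough to prove that $a=h$.

Suppose that $a<h$. Then $X_{-\gamma}X_\gamma^{a+1}e_w=cX_\gamma^ae_w$ with
$c\neq0$. Put $Z_i=[X_{-\gamma},Y_i]$. The maximality of $\gamma$ gives
$Z_i\in\fn_-$. Since $\xi\circ X_{-\gamma}=0$, we have
\begin{align*}
0&=\xi(X_{-\gamma}Y_1\cdots Y_{k-a}X_\gamma^{a+1}e_w)\\
&=c\,\xi(Y_1\cdots Y_{k-a}X_\gamma^ae_w)
+\sum_i\xi(Y_1\cdots Y_{i-1}Z_iY_{i+1}\cdots Y_{k-a}X_\gamma^{a+1}e_w).
\end{align*}
In the $i$-th term of the sum, move $Z_i$ to the left and use
$\xi\circ Z_i=0$. That term becomes
$$
\sum_{j<i}\xi(Y_1\cdots[Y_j,Z_i]\cdots Y_{i-1}Y_{i+1}\cdots Y_{k-a}
X_\gamma^{a+1}e_w).
$$
Each product here has $k$ factors from $\fg$, of which at least $a+1$
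equal $X_\gamma$. So each summand is zero, by the choice of $a$. This
contradicts (2). \qed

\no{5.4.~Theorem.}{\em Let $w\in W$, and choose any cascade of $w$. For
every subspace $\ft$ of $\fh$,
$$
\chi(\ft\oplus\fn_w)=\dim\ft+d(w)-2\dim(E_w|_{\ft}),
$$
where $E_w|_{\ft}$ is the image of $E_w$ in $\ft^*$. In particular,
$\chi(\fn_w)=d(w)$. Moreover, $d(w)$ and $E_w$ do not depend on the
cascade.}

\pf Apply 5.3 at each step of the cascade. By 1.3\,(ii), we obtain
$$
2D(w)\geqslant\sum_j(\card\Gamma_j+1)=\ell(w)+d(w).
$$
So $\chi(\fn_w)\geqslant d(w)$, by 5.2. Now use the notation of 3.1 for the
pair $(w,1)$, and regard $\Sigma$ as a subspace of $\fn_w^*$. The space
$\fv$ has codimension $d(w)$ in $\fn_w$, so 3.2\,(i) gives
$\chi(\fn_w)\leqslant d(w)$. Therefore $\chi(\fn_w)=d(w)$. For $f\in U$, it
follows that the $Y_\gamma$ span the kernel of $\Phi_f$ on $\fn_w$.

Let $\mathbf{N}$ be the connected subgroup of $G$ with Lie algebra
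$\fn_w$. For $f\in U$, the nondegeneracy of $\Phi_f$ on $\fv$ means that
$\fn_w.f+\Sigma=\fn_w^*$. So $\mathbf{N}.U$ is dense in $\fn_w^*$.

Put $\fa=\ft\oplus\fn_w$. For $f\in\fa^*$, the form $\Phi_f$ depends only
on the restriction of $f$ to $\fn_w$, and its rank is
$\mathbf{N}$-invariant. Its largest rank is thus attained at some $f$
whose restriction lies in $U$. For every such $f$, the orthogonal of $\fv$
in $\fa$ is the direct sum of the two isotropic spaces $\ft$ and
$\bigoplus\Bbbk Y_\gamma$. By 3.2\,(ii), the pairing between them has rank
$\dim(E_w|_{\ft})$. This proves the formula.

Finally, $d(w)=\chi(\fn_w)$, and a nonzero $H\in\fh$ is annihilated by
$E_w$ if and only if $\chi(\Bbbk H\oplus\fn_w)=\chi(\fn_w)+1$. Neither
description involves the cascade. \qed

\no{5.5.~Corollary.}{\em Let $\fq=\fq_{u,v}$ and $w=v^{-1}u$.

{\em (i)} If $\fq$ is solvable, then
$$
\chi(\fq)=\rk\fg+d(w)-2\dim E_w.
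$$
This number is zero if and only if the cascade of $w$ is a basis of
$\fh^*$.

{\em (ii)} In all cases, the nilpotent radical of $\fq$ has index $d(w)$.
The radical of $\fq$ has index $\dim\ft+d(w)-2\dim(E_w|_{\ft})$, where
$\ft$ is the image under $v^{-1}$ of the centre of $\fl$.}

\pf Combine 2.2, 2.3 and 5.4. In (i), the index is the sum of the two
nonnegative integers $\rk\fg-\dim E_w$ and $d(w)-\dim E_w$. \qed

\no{5.6.}We add some comments.

1) Li, Li and Lu [12] express $\chi(\fn_w)$ through the degrees of certain
polynomials on $\fg$; in our notation, $\chi(\fn_w)=2D(w)-\ell(w)$.
Theorem 5.4 replaces these degrees by a count of roots and takes the Cartan
subalgebra into account. The integers $D(w)$ are also the PBW degrees of
extremal vectors studied by Cherednik and Feigin [2].

2) In types $A$ and $C$, combinatorial formulas of another kind are known
for the Lie poset algebras, with or without their diagonal part
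([6], [3], [4]). These cover 5.5\,(i) in those two types. The nilradicals
of seaweed subalgebras of type $A$ are treated in [5].

3) Let $\fg$ be of type $G_2$, with short simple root $\alpha$ and long
simple root $\beta$, and let $N(w)=R_+\setminus\{\beta\}$. The cascade is
$(3\alpha+2\beta,\,3\alpha+\beta,\,\alpha)$. Hence $\chi(\fn_w)=3$ and
$\chi(\fb\cap w\fb_-)=1$.

\sect{6.~Particular cases and a counterexample}

\no{6.1.~Proposition.}{\em Let $(u,v)$ be admissible. Suppose that the
cascade of $u$ is linearly independent, that the same is true for $v$, and
that $u$ and $v$ agree on $E_u\cap E_v$. Then
$$
\chi(\fq_{u,v})=d_{u,v}=\dim\ker(u-v).
$$
The hypotheses hold if each of the two cascades consists of pairwise
orthogonal roots. They also hold if the two cascades together form a
linearly independent family.}

\pf By 1.4, $u$ and $v$ fix the orthogonal of $E_u+E_v$ in $\fh^*$
pointwise. This orthogonal meets $E_u+E_v$ trivially, since the latter is
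spanned by roots. So $\ker(u-v)$ contains
$(E_u+E_v)^\perp\oplus(E_u\cap E_v)$, which has dimension
$$
\rk\fg+\dim E_u+\dim E_v-2\dim(E_u+E_v)=d_{u,v}.
$$
Theorems 3.3 and 4.2 give the equalities. If both cascades are orthogonal,
then $u$ and $v$ act by $-1$ on $E_u\cap E_v$. If together they are
independent, then $E_u\cap E_v=0$. \qed

\no{Remark.}For $(u,v)=(w_S,w_T)$, this is the formula conjectured in
[17], 4.7, and proved in [10]. The proof just given does not use
Section~5.

\no{6.2.~Corollary.}{\em If $\fq$ is an intersection of two parabolic
subalgebras and $\mathfrak{r}$ is its nilpotent radical, then
$$
\chi(\fq)+\chi(\mathfrak{r})\geqslant\rk\fg.
$$}

\pf We may take $\fq=\fq_{u,v}$; put $w=v^{-1}u$. By 4.2,
$\chi(\fq)\geqslant\dim\ker(1-w)$. By 1.4, the image of $1-w$ lies in
$E_w$. So 5.5 gives $\chi(\mathfrak{r})=d(w)\geqslant\dim\im(1-w)$. \qed

\no{Remark.}For parabolic $\fq$, this inequality was conjectured by
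Panyushev [14] and proved by Yu [18].

\no{6.3.}The lower bound 4.2 can be strict. In $\mathfrak{sl}_5$, let
$\fn_w$ be the nilpotent radical of the parabolic subalgebra with blocks
of sizes $2$ and $3$. Then $w$ is a $5$-cycle, so $\ker(1-w)=0$, while
5.5 gives $\chi(\fb\cap w\fb_-)=4+6-8=2$.

As for the upper bound, 5.5 and 6.1 suggest that $\chi(\fq)$ might always
be the least of the numbers $d_{u,v}$ for which $\fq_{u,v}$ is conjugate to
$\fq$. This is false.

\no{6.4.~Proposition.}{\em Let $\fq\subset\mathfrak{sl}_9$ consist of the
traceless matrices
$$
\begin{pmatrix}\Delta&B\\0&A\end{pmatrix},
$$
where $\Delta$ is diagonal of size $5$ and $A$ is of size $4$. Then $\fq$
is an intersection of two parabolic subalgebras, and $\chi(\fq)=0$.
However, $d_{u,v}>0$ whenever $\fq_{u,v}$ is conjugate to $\fq$.}

\pf Allowing $\Delta$ to be upper triangular, or lower triangular, gives
two parabolic subalgebras with intersection $\fq$.

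Write $\fq=\fl\oplus\mathfrak{r}$, where $\fl$ consists of the pairs
$(\Delta,A)$ and $\mathfrak{r}$ of the matrices $B$. Both have dimension
$20$, and $\mathfrak{r}$ is abelian. Let $f=\operatorname{tr}(KB)$, where
$K$ is a $4\times5$ matrix any four of whose columns are independent. If
$(\Delta,A)$ is $\Phi_f$-orthogonal to $\mathfrak{r}$, then $AK=K\Delta$.
The five columns of $K$ are then eigenvectors of $A$. This forces $A$ and
$\Delta$ to be the same scalar, which is zero because the trace is zero.
So $\Phi_f$ pairs $\fl$ and $\mathfrak{r}$ perfectly, and $\chi(\fq)=0$.

Suppose that $\fq$ is conjugate to $\fq_{u,v}$ with $d_{u,v}=0$. The Cartan
subalgebras of $\fq$ are conjugate to one another. So we may assume that
$\fq=\fq_{u,v}$, that $\fh$ is the diagonal subalgebra, and that $R_+$ is
defined by some total order on $\{1,\dots,9\}$. The set $P$ consists of the
$32$ roots $(i,j)=\varepsilon_i-\varepsilon_j$ with $j\geqslant6$ and
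$i\neq j$. Twelve of them are roots of $\fl$.

From $d_{u,v}=0$ we get $d(u)+d(v)\leqslant8$. The blocks of 3.1 therefore
contain at least $12$ disjoint pairs $\{\alpha,\gamma-\alpha\}$. Each pair
has the form $\{(i,j),(j,k)\}$, its two roots have the same sign, and
$(j,k)$ is a root of $\fl$. Counting, we see that every root $(j,k)$ of
$\fl$ is paired with a root $(i,j)$ of the same sign with $i\leqslant5$.

Let $j$ be the first and $j'$ the last of $6,7,8,9$ in the total order.
The three roots $(j,k)$ are positive, so three of the indices $1,\dots,5$
come before $j$. The three roots $(j',k)$ are negative, so three of these
indices come after $j'$. As there are only five of them, this is
impossible. \qed

\no{6.5.~Remark.}We have no exact formula valid for every intersection.
The following observation shows what such a formula would have to contain.
In 6.4, let $\Delta$ be block diagonal with blocks of sizes
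$a_1,\dots,a_k$, and let $A$ have size $m$. The resulting algebra
$\fq=\fl\oplus\mathfrak{r}$ is still an intersection of two parabolic
subalgebras. The dual $\mathfrak{r}^*$ is the space of representations of
dimension $(m;a_1,\dots,a_k)$ of the quiver with $k$ arrows pointing to a
central vertex.

Since $\mathfrak{r}$ is abelian, $\Phi_f$ has rank at most $2\dim\fl$, with
equality exactly when $f|_{\mathfrak{r}}$ has zero stabilizer in $\fl$. So
$\chi(\fq)=\dim\mathfrak{r}-\dim\fl$ if and only if a generic
representation has only scalar endomorphisms, that is, if and only if
$(m;a_1,\dots,a_k)$ is a Schur root. A general formula would thus identify
the Schur roots of these quivers, which are wild for $k\geqslant5$. For a
recursive description of Schur roots, see [15].

\sect{Bibliography}

\medskip

[1]~{\sc Bourbaki N.}, {\em Groupes et alg\`ebres de Lie}, chap.~4, 5, 6,
Masson, 1981.

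[2]~{\sc Cherednik I., Feigin E.}, Extremal part of the PBW-filtration and
nonsymmetric Macdonald polynomials, {\em Adv. Math.}, 282, 2015,
p.~220--264.

[3]~{\sc Coll V.}, A combinatorial index formula for type A Lie poset
algebras of arbitrary height, arXiv:2612.02891.

[4]~A combinatorial index formula for type C Lie poset algebras of
arbitrary height, arXiv:2612.06536.

[5]~{\sc Coll V., Mayers N.}, The nilradical of a seaweed algebra,
arXiv:2602.13467.

[6]~{\sc Coll V., Mayers N., Russoniello N.}, The index of nilpotent Lie
poset algebras, arXiv:2004.08512.

[7]~{\sc Dergachev V., Kirillov A.}, Index of Lie algebras of seaweed type,
{\em J. Lie Theory}, 10, 2000, p.~331--343.

[8]~{\sc Dixmier J.}, {\em Enveloping algebras}, Graduate Studies in Math.,
11, AMS, 1996.

[9]~{\sc Evens S., Lu J.-H.}, On the variety of Lagrangian subalgebras, II,
arXiv:math/0409236.

[10]~{\sc Joseph A.}, On semi-invariants and index for biparabolic (seaweed)
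algebras, I, {\em J. Algebra}, 305, 2006, p.~487--515.

[11]~{\sc Kostant B.}, The cascade of orthogonal roots and the coadjoint
structure of the nilradical of a Borel subgroup of a semisimple Lie group,
{\em Moscow Math. J.}, 12, 2012, p.~605--620.

[12]~{\sc Li Yanpeng, Li Yu, Lu J.-H.}, Polynomial integrable systems from
cluster structures, arXiv:2411.18904.

[13]~{\sc Lu J.-H., Yakimov M.}, On a class of double cosets in reductive
algebraic groups, {\em Int. Math. Res. Not.}, 2005, p.~761--797.

[14]~{\sc Panyushev D.}, The index of a Lie algebra, the centralizer of a
nilpotent element, and the normalizer of the centralizer, {\em Math. Proc.
Cambridge Philos. Soc.}, 134, 2003, p.~41--59.

[15]~{\sc Schofield A.}, General representations of quivers, {\em Proc.
London Math. Soc.}, 65, 1992, p.~46--64.

[16]~{\sc Schremmer F.}, Affine Bruhat order and Demazure products,
arXiv:2205.02633.

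[17]~{\sc Tauvel P., Yu R.W.T.}, Sur l'indice de certaines alg\`ebres de
Lie, arXiv:math/0311104.

[18]~{\sc Yu R.W.T.}, On the sum of the index of a parabolic subalgebra and
of its nilpotent radical, arXiv:math/0606268.

\end{document}
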